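\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cp}{\operatorname{Cap}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ol}{\overline}

\begin{document}

\begin{center}
{\bf\Large Pseudoconcave sets and the Monge--Amp\`ere capacity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $G\subset\CC^n$ be open. A relatively closed set $S\subset G$ is {\sl pseudoconcave} if each of its points has a neighborhood $W$ such that $W\setminus S$ is pseudoconvex. We put $dd^c=\frac{i}{\pi}\partial\bar\partial$. For a compact subset $E$ of a bounded open set $G$, the {\sl Monge--Amp\`ere capacity} of Bedford and Taylor \cite{BT2} is
$$
\cp(E,G)=\sup\Bigl\{\int_E(dd^cu)^n:\ u\in PSH(G),\ -1\le u\le 0\Bigr\},
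$$
and for $n\ge2$ the {\sl Newtonian capacity} is
$$
\NN(E)=\inf\Bigl\{\int_{\CC^n}|\nabla f|^2:\ f\in C^1_c(\CC^n),\ f\ge 1\mbox{ on }E\Bigr\}.
$$
The first vanishes exactly when $E$ is pluripolar, the second exactly when $E$ is polar in $\mathbb R^{2n}$. In general, pluripolarity can be detected neither by $\NN$ nor by slicing. The plane $\{w=\bar z\}\subset\CC^2$ is polar and has one-point fibers, but it is not pluripolar.

In work on rapid rational approximation, Sadullaev \cite{Sa1} asserted that a {\it pseudoconcave} set with polar fibers is pluripolar. His approach goes through a plurisubharmonic potential of the set, pluriharmonic on the complement. Levenberg and S\l odkowski \cite{LS} showed that such a potential need not exist (see also \cite{Sa2}). This left the problem of whether polar fibers do force pluripolarity; cf.\ \cite{LS,Le}. The assertion is still quoted in the literature, but we know of no proof that avoids the potential.

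We settle this problem affirmatively as a consequence of a stronger, quantitative fact: on pseudoconcave sets the two capacities are comparable, with a constant independent of the set.

\begin{theorem}\label{thm-1}
Let $G\subset\CC^n$, $n\ge2$, be a bounded domain, and let $F,F'\subset G$ be compact sets with $F$ contained in the interior of $F'$.
\begin{enumerate}
\item[(1)] There is a constant $C=C(G,F,F')$ such that every pseudoconcave set $S\subset G$ satisfies
\begin{equation}\label{main}
C^{-1}\,\NN(S\cap F)\ \le\ \cp(S\cap F,G)\ \le\ C\,\NN(S\cap F').
\end{equation}
\item[(2)] For a pseudoconcave set $S\subset G$ the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $S$ is pluripolar;
\item[{\rm(b)}] $S$ is polar in $\mathbb R^{2n}$;
\item[{\rm(c)}] for each $j$, almost every complex line parallel to the $z_j$-axis meets $S$ in a polar subset of that line.
\end{enumerate}
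\end{enumerate}
\end{theorem}

For $Z\subset\CC^k\times\CC^m$ we write $Z_z=\{w:(z,w)\in Z\}$. The polynomial hull of a compact set $K$ is denoted by $\widehat K$.

\begin{theorem}\label{thm-2}
Let $D\subset\CC^k$ be a domain, and let $Z\subset D\times\CC^m$ be a relatively closed set whose projection to $D$ is proper.
\begin{enumerate}
\item[(1)] Suppose that $m=1$ and $Z$ is pseudoconcave. If $Z_z$ is polar for all $z$ in a non-pluripolar subset of $D$, then $Z$ is pluripolar.
\item[(2)] Let $m$ be arbitrary, and suppose that
\begin{enumerate}
\item[$(*)$] for each closed disk in $D$ lying in a complex line, the part of $Z$ over the disk is contained in the polynomial hull of the part of $Z$ over its boundary circle.
\end{enumerate}
Then $Z$ is pluripolar if and only if $Z_z$ is pluripolar for almost every $z\in D$.
\end{enumerate}
\end{theorem}

\noindent Part (1) is, in substance, Sadullaev's assertion; Remark \ref{lines} gives his formulation. Part (2) extends it to analytic multifunctions with values in $\CC^m$, whose graphs satisfy $(*)$.

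Both theorems rest on a sharp inequality for polynomial hulls. We write $\Delta_r=\{t\in\CC:|t|<r\}$ and $\Delta=\Delta_1$, and we let $\sigma$ be normalized arc length on $\partial\Delta$.

\begin{theorem}\label{thm-3}
Let $B\subset\CC^m$ be an open ball and let $K\subset\partial\Delta\times B$ be an arbitrary compact set. For $0<r<1$,
\begin{equation}\label{fubini}
\cp\bigl(\widehat K\cap\{|t|\le r\},\,\Delta\times B\bigr)\ \le\ \frac1{\log(1/r)}\int_{\partial\Delta}\cp(K_t,B)\,d\sigma(t).
\end{equation}
The constant is best possible for every $m$ and $r$.
\end{theorem}

\noindent To our knowledge the upper bound in (\ref{main}), part (2) of Theorem \ref{thm-2}, and (\ref{fubini}) are new, whatever status is given to the assertion in \cite{Sa1}.

\vspace{2mm}
The proof studies how a capacity varies with a complex parameter. Yamaguchi \cite{Ya} showed that the logarithmic capacity of the fibers of a pseudoconcave set has a subharmonic logarithm. We need a quantity whose variation measures the {\it total space}, and we use the Monge--Amp\`ere energy along the fibers. We extend the extremal functions of the sets $K_t$ to a maximal plurisubharmonic function $U$ on $\Delta\times B$, whose fiber energy is harmonic in $t$. The extremal function of $\widehat K\cap\{|t|\le r\}$ has smaller fiber energy. That energy is superharmonic, and its Riesz mass is at least the capacity to be estimated. Comparing the two energies at $t=0$ gives (\ref{fubini}). We do not need $U$ to be pluriharmonic anywhere, so the example of \cite{LS} is no obstacle.

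The harmonicity of the energy along solutions of the homogeneous Monge--Amp\`ere equation comes from the work of Mabuchi, Semmes and Donaldson in K\"ahler geometry. Local versions are due to Berman and Berndtsson \cite{BB} and to Rashkovskii \cite{Ra}. In \cite{Ra} and in Cordero-Erausquin and Rashkovskii \cite{CR}, it is applied to the geodesic joining two extremal functions in order to bound the capacity of an intermediate fiber. These are the closest results we know to Theorem \ref{thm-3}.

\vspace{2mm}
Section 2 collects standard properties of capacity and energy. Section 3 states three preliminary lemmas, which are proved in Appendices A and B. In section 4 we construct $U$, prove the three theorems, and give examples concerning their sharpness.

\section{Properties of the capacity and the energy}

We use the following facts; see \cite{BT2} and \cite[Chapters 3 and 4]{Kl}. Here $\Omega$ and $\Omega'$ are bounded open sets and $E$ is compact.
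\begin{enumerate}
\item[(C1)] $\cp(E,\Omega)$ is increasing and subadditive in $E$, decreasing in $\Omega$, and invariant under complex affine changes of coordinates. It vanishes if and only if $E$ is pluripolar. Countable unions of pluripolar sets are pluripolar.
\item[(C2)] If $F\subset\Omega\cap\Omega'$ is compact, there is a constant $C$ with $\cp(E,\Omega)\le C\cp(E,\Omega')$ for all $E\subset F$.
\item[(C3)] Let $\Omega\subset\CC^n$ be convex. If compact sets $E_j\subset\Omega$ decrease to $E$, then $\cp(E_j,\Omega)\to\cp(E,\Omega)$. If $L\subset\Omega$ is a finite union of closed balls, then
$$
u_L=\sup\{u\in PSH(\Omega):u\le0,\ u\le-1\mbox{ on }L\}
$$
is plurisubharmonic, continuous on $\ol\Omega$, and equal to $-1$ on $L$ and to $0$ on $\partial\Omega$. The measure $(dd^cu_L)^n$ is carried by $L$ and has mass $\cp(L,\Omega)$. We allow $L=\emptyset$, in which case $u_L=0$.
\item[(C4)] If $\Omega\subset\CC$ is a disk, $g\in C^1_c(\Omega)$ and $g\ge1$ on $E$, then $\cp(E,\Omega)\le\frac1{2\pi}\int|\nabla g|^2$.
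\end{enumerate}
The last fact is Dirichlet's principle. By (C3), the capacity of the fibers of a compact set is an upper semicontinuous function of the base point. In particular, all the integrals of capacities below are defined.

\vspace{2mm}
Now let $B=\{|w|<R\}\subset\CC^m$ and $\rho(w)=|w|^2-R^2$. For $A>0$ set
$$
\mathcal T_A=\{u\in C(\ol B)\cap PSH(B):\ A\rho\le u\le0\}.
$$
If $u_1,\dots,u_m\in\mathcal T_A$, the comparison principle applied to $u_1+\dots+u_m$ gives
$$
\int_Bdd^cu_1\wedge\dots\wedge dd^cu_m\le M_A:=\int_B\bigl(dd^c(mA\rho)\bigr)^m<\infty .
$$
The {\sl energy} of $u\in\mathcal T_A$ is
$$
e(u)=\int_B(-u)(dd^cu)^m .
$$
Integration by parts is valid for bounded plurisubharmonic functions with zero boundary values and finite mass \cite{Ce}. Thus $\int u_0\,dd^cu_1\wedge\dots\wedge dd^cu_m$ is symmetric in $u_0,\dots,u_m\in\mathcal T_A$, and a telescoping sum gives
\begin{equation}\label{cocycle}
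e(u)-e(v)=\sum_{j=0}^m\int_B(v-u)\,(dd^cu)^j\wedge(dd^cv)^{m-j},\qquad u,v\in\mathcal T_A .
\end{equation}
The energy therefore has the following properties.
\begin{enumerate}
\item[(E1)] $e(\lambda u)=\lambda^{m+1}e(u)$ for $\lambda>0$, and $u\le v$ implies $e(u)\ge e(v)\ge0$.
\item[(E2)] $|e(u)-e(v)|\le(m+1)M_A\sup_B|u-v|$ for $u,v\in\mathcal T_A$.
\item[(E3)] If $L\subset B$ is a finite union of closed balls and $A\rho\le-1$ on $L$, then $u_L\in\mathcal T_A$ and $e(u_L)=\cp(L,B)$.
\end{enumerate}

\section{Preliminary results}

Let $\mathcal F$ be the class of continuous functions $V(t,w)$ on $\Delta\times\ol B$ which are plurisubharmonic on $\Delta\times B$ and satisfy $A\rho(w)\le V(t,w)\le0$ for some constant $A$. For $V\in\mathcal F$ we set
$$
e_V(t)=e\bigl(V(t,\cdot)\bigr),\qquad t\in\Delta .
$$
By (E2) this function is continuous. The first lemma is the form of the variation formula of \cite{BB,Ra} that we need.

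\begin{lemma}\label{variation}
Let $V\in\mathcal F$.
\begin{enumerate}
\item[1.] For every $\chi\in C_c^\infty(\Delta)$ with $\chi\ge0$,
$$
\int_{\Delta\times B}\chi(t)\,(dd^cV)^{m+1}\le-\int_\Delta e_V\,dd^c\chi .
$$
In particular, $e_V$ is superharmonic.
\item[2.] If $(dd^cV)^{m+1}=0$, then $e_V$ is harmonic.
\end{enumerate}
\end{lemma}

\noindent Appendix A contains the proof. The second lemma is the local maximum principle of Wermer \cite{We} and S\l odkowski \cite{Sl}.

\begin{lemma}\label{locmax}
Let $S$ be pseudoconcave in an open set $G\subset\CC^n$, $n\ge2$, and let $P\Subset G$ be open. Then $S\cap\ol P$ is contained in the polynomial hull of $S\cap\partial P$.
\end{lemma}

We also note that the intersection of a pseudoconcave set with a complex affine subspace is pseudoconcave in that subspace. This follows at once from the definition.

The third lemma is the easy half of (\ref{main}). It holds for all compact sets and follows from an integration by parts due to B\l ocki \cite{Bl1}.

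\begin{lemma}\label{easy}
Let $G\subset\CC^n$, $n\ge2$, be bounded and open. There is a constant $C$ such that $\NN(E)\le C\cp(E,G)$ for all compact $E\subset G$.
\end{lemma}

\noindent For completeness, Lemmas \ref{locmax} and \ref{easy} are proved in Appendix B.

\section{Construction of the plurisubharmonic function $U$ on $\Delta\times B$}

The ball $B$ is centered at the origin throughout.

\begin{lemma}\label{construct}
Let $K\subset\partial\Delta\times B$ be compact and let $\varepsilon>0$. There exists $U\in\mathcal F$, continuous on $\ol\Delta\times\ol B$, such that $U=-1$ on $K$ and
$$
e_U(0)\le\int_{\partial\Delta}\cp(K_t,B)\,d\sigma(t)+\varepsilon .
$$
\end{lemma}

\noindent{\bf Proof.} {\it $1^{st}$ step. Choice of the boundary values.}

The function $c(t)=\cp(K_t,B)$ is bounded and upper semicontinuous. Hence there is a continuous function $H>c$ on $\partial\Delta$ with $\int H\,d\sigma\le\int c\,d\sigma+\varepsilon/2$.

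For each $\tau\in\partial\Delta$, (C3) gives a finite union $L_\tau\subset B$ of closed balls, containing $K_\tau$ in its interior, with $\cp(L_\tau,B)<H(\tau)$. On some open arc $I_\tau$ containing $\tau$ we then have
$$
K_t\subset L_\tau\quad\mbox{and}\quad\cp(L_\tau,B)<H(t)\qquad(t\in I_\tau).
$$
Divide $\partial\Delta$ into finitely many closed arcs $J_i$ with disjoint interiors, each contained in some $I_{\tau_i}$. Put $u_i=u_{L_{\tau_i}}$, and fix $A$ so that every $u_i$ belongs to $\mathcal T_A$.

Choose $\eta>0$ with $\eta\,e(A\rho)\le\varepsilon/2$. By modifying the characteristic functions of the arcs $J_i$ near their endpoints, we obtain a continuous partition of unity $\{\chi_i\}$ with ${\rm supp}\,\chi_i\subset I_{\tau_i}$ such that, off a set of $\sigma$-measure at most $\eta$, one of the $\chi_i$ equals $1$. Define
$$
\varphi_t(w)=\varphi(t,w)=\sum_i\chi_i(t)u_i(w),\qquad (t,w)\in\partial\Delta\times\ol B .
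$$
Then $\varphi$ is continuous, $\varphi_t\in\mathcal T_A$, and $\varphi=-1$ on $K$. By (E3), $e(\varphi_t)<H(t)$ off the exceptional set. By (E1), $e(\varphi_t)\le e(A\rho)$ for every $t$. Therefore
\begin{equation}\label{bdry}
\int_{\partial\Delta}e(\varphi_t)\,d\sigma(t)\le\int_{\partial\Delta}c\,d\sigma+\varepsilon .
\end{equation}

\vspace{2mm}
\noindent{\it $2^{nd}$ step. Solution of the Dirichlet problem.}

Let $Q=\Delta\times B$. Setting $\varphi=0$ on $\ol\Delta\times\partial B$ extends $\varphi$ continuously to $\partial Q$. Let $U$ be the supremum of all $V\in PSH(Q)$ whose upper limits on $\partial Q$ are at most $\varphi$.

Each competitor is subharmonic in $t$. Hence $U\le h$, where $h(\cdot,w)$ is the Poisson integral of $\varphi(\cdot,w)$. The function $h$ is nonpositive, continuous on $\ol Q$, and equal to $\varphi$ on $\partial Q$.

For lower bounds, note first that $A\rho(w)$ is a competitor. Next, given $\tau\in\partial\Delta$ and $\delta>0$, the function
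$$
\varphi_\tau(w)-\delta-M\,{\rm Re}\,(1-\bar\tau t)
$$
is a competitor for large $M$, by the uniform continuity of $\varphi$.

These bounds show that $U$ tends to $\varphi$ at every point of $\partial Q$. By Walsh's theorem \cite{Wa}, an envelope which attains its continuous boundary values is continuous on $\ol Q$. Thus $U\in\mathcal F$, and $U=-1$ on $K$. As the envelope is maximal, $(dd^cU)^{m+1}=0$ by \cite{BT1}.

\vspace{2mm}
\noindent{\it $3^{rd}$ step. The energy of the central fiber.}

By Lemma \ref{variation}, $e_U$ is harmonic on $\Delta$. By (E2) it is continuous on $\ol\Delta$, with boundary values $e(\varphi_t)$. The mean value property and (\ref{bdry}) complete the proof. \hfill$\Box$

\vspace{2mm}
We next show that the energy of this single fiber controls capacity in the total space.

\begin{lemma}\label{central}
Let $U\in\mathcal F$ and $0<r<1$. If $E\subset\ol\Delta_r\times B$ is compact and $U\le-1$ on $E$, then
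$$
\cp(E,\Delta\times B)\le\frac{e_U(0)}{\log(1/r)} .
$$
\end{lemma}

\noindent{\bf Proof.} Fix $s\in(r,1)$ and $\lambda>1$. Choose a finite union $L$ of closed balls in $\CC^{m+1}$ with
$$
E\subset L\subset\{\lambda U<-1\}\cap(\Delta_s\times B),
$$
and let $v=u_L$ be its extremal function in $\Delta\times B$. By the definition of $u_L$ we have $\lambda U\le v\le0$. Hence $v\in\mathcal F$, and (E1) gives
$$
e_v(0)\le\lambda^{m+1}e_U(0).
$$

Let $\mu$ be the image of $(dd^cv)^{m+1}$ under the projection to $\Delta$. By (C3), it is carried by $\Delta_s$ and has mass $\cp(L,\Delta\times B)$. By Lemma \ref{variation}, $e_v$ is a nonnegative superharmonic function with $-dd^ce_v\ge\mu$. Such a function dominates the Green potential of $\mu$, by the Riesz decomposition. Since $dd^c\log|t|=\delta_0$, this means that
$$
e_v(0)\ge\int\log\frac1{|t|}\,d\mu(t)\ge\log(1/s)\,\cp(E,\Delta\times B).
$$
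Now let $\lambda\to1$ and $s\to r$. \hfill$\Box$

\begin{remark}\label{hull}
{\rm Let $Q$ be a bounded convex domain containing $0$, let $V\in C(\ol Q)\cap PSH(Q)$, and let $K\subset\ol Q$ be compact. If $V\le-1$ on $K$, then $V\le-1$ on $\widehat K$.

Indeed, for $0<\lambda<1$ the function $V(\lambda z)$ is plurisubharmonic on the convex neighborhood $\lambda^{-1}Q$ of $\ol Q$. Convex domains are Runge, so there the plurisubharmonic hull of $K$ equals $\widehat K$ \cite[Theorem 4.3.4]{Ho}. It remains to let $\lambda\to1$.}
\end{remark}

\noindent{\bf Proof of Theorem \ref{thm-3}.} Take $U$ from Lemma \ref{construct}. By Remark \ref{hull}, $U\le-1$ on $\widehat K$. The set $E=\widehat K\cap\{|t|\le r\}$ lies in the convex hull of $K$, so it is a compact subset of $\ol\Delta_r\times B$. Applying Lemma \ref{central} and letting $\varepsilon\to0$, we obtain (\ref{fubini}). A case of equality is given at the end of this section. \hfill$\Box$

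\vspace{2mm}
A general pseudoconcave set may reach every face of a polydisk. We handle this by adding one function for each face. For $X\subset\CC^n$ and $t\in\CC$, let $X_{j,t}\subset\CC^{n-1}$ be the slice $X\cap\{z_j=t\}$ with the $j$-th coordinate omitted.

\begin{lemma}\label{faces}
Let $n\ge2$ and $0<r<1$, and let $B\subset\CC^{n-1}$ be a ball containing $\ol\Delta^{n-1}$. There is a constant $C=C(n,r,B)$ such that every compact subset $K$ of the topological boundary of $\Delta^n$ satisfies
$$
\cp\bigl(\widehat K\cap\ol\Delta_r^n,\Delta^n\bigr)\le C\sum_{j=1}^n\int_{\partial\Delta}\cp(K_{j,t},B)\,d\sigma(t).
$$
\end{lemma}

\noindent{\bf Proof.} Let $Q_j$ be the domain $\Delta\times B$ with $z_j$ in the role of $t$. Lemma \ref{construct}, applied in $Q_j$ to $K\cap\{|z_j|=1\}$, gives a function $U_j$.

Each $U_j$ is continuous and nonpositive on $\ol\Delta^n$, and at every point of $K$ at least one of them equals $-1$. Thus $\sum_jU_j\le-1$ on $K$. By Remark \ref{hull}, the same inequality holds on $\widehat K$. Consequently $\widehat K\cap\ol\Delta_r^n$ is covered by the compact sets
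$$
E_j=\ol\Delta_r^n\cap\{nU_j\le-1\},\qquad j=1,\dots,n .
$$
By Lemma \ref{central} and (E1),
$$
\cp(E_j,Q_j)\le\frac{n^n}{\log(1/r)}\Bigl(\int_{\partial\Delta}\cp(K_{j,t},B)\,d\sigma(t)+\varepsilon\Bigr).
$$
By (C2), $\cp(E_j,\Delta^n)\le C\cp(E_j,Q_j)$ with $C=C(n,r,B)$. We sum over $j$ and let $\varepsilon\to0$. \hfill$\Box$

\vspace{2mm}
For pseudoconcave sets this estimate can be iterated until the slices are one-dimensional. Given $a\in\CC^{n-1}$, write
$$
S^{j,a}=\{\zeta\in\CC:(a_1,\dots,a_{j-1},\zeta,a_j,\dots,a_{n-1})\in S\},
$$
and define
$$
\Lambda_R(S)=\sum_{j=1}^n\int_{\Delta_R^{n-1}}\cp\bigl(S^{j,a}\cap\ol\Delta_R,\Delta_{2R}\bigr)\,dV(a),
$$
where $dV$ is Lebesgue measure. For $n=1$ this means $\Lambda_R(S)=\cp(S\cap\ol\Delta_R,\Delta_{2R})$.

\begin{lemma}\label{crofton}
Let $n\ge1$ and $0<r<R$. There is a constant $C=C(n,r,R)$ such that every set $S$ which is pseudoconcave in a neighborhood of $\ol\Delta_R^n$ satisfies
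$$
\cp\bigl(S\cap\ol\Delta_r^n,\Delta_{2R}^n\bigr)\le C\,\Lambda_R(S).
$$
\end{lemma}

\noindent{\bf Proof.} The case $n=1$ is trivial, and we argue by induction on $n$. Fix $r<r_1<r_2<R$ and a ball $B\subset\CC^{n-1}$ with $r_1B\supset\Delta_{2R}^{n-1}$.

Let $s\in[r_1,r_2]$. By Lemma \ref{locmax}, $S\cap\ol\Delta_r^n$ lies in the polynomial hull of $S\cap\partial(\Delta_s^n)$. We dilate by $1/s$ and apply Lemma \ref{faces} with the radius $r/r_1$. Since $\Delta_s^n\subset\Delta^n_{2R}$ and $sB\supset\Delta^{n-1}_{2R}$, (C1) gives
\begin{align*}
\cp\bigl(S\cap\ol\Delta_r^n,\Delta_{2R}^n\bigr)
&\le C_1\sum_{j=1}^n\int_{\partial\Delta}\cp\bigl(S_{j,st}\cap\ol\Delta_{r_2}^{n-1},\Delta_{2R}^{n-1}\bigr)\,d\sigma(t)\\
&\le C_2\sum_{j=1}^n\int_{\partial\Delta}\Lambda_R(S_{j,st})\,d\sigma(t).
\end{align*}
The second inequality is the induction hypothesis, applied to the pseudoconcave slices $S_{j,st}$. Neither constant depends on $s$ or $S$.

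Multiply by $s$ and integrate over $[r_1,r_2]$. The lemma follows, because Fubini's theorem gives
$$
\int_{\Delta_R}\Lambda_R(S_{j,\zeta})\,dV(\zeta)\le\Lambda_R(S)
$$
for each $j$. \hfill$\Box$

\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{thm-1}.} We first show that
\begin{equation}\label{dirichlet}
\Lambda_R(S)\le C(n,R)\,\NN\bigl(S\cap\ol\Delta_R^n\bigr).
\end{equation}
Fix $\chi\in C_c^\infty(\Delta_{2R}^n)$ equal to $1$ on $\ol\Delta_R^n$. Let $f\in C^1_c(\CC^n)$ satisfy $f\ge1$ on $S\cap\ol\Delta_R^n$. We apply (C4) to the restriction of $\chi f$ to each line parallel to a coordinate axis, integrate, and sum over the $n$ directions. This gives
$$
\Lambda_R(S)\le\frac1{2\pi}\int|\nabla(\chi f)|^2\le C(n,R)\int|\nabla f|^2 ,
$$
where the last step uses the Sobolev inequality in $\mathbb R^{2n}$, $2n>2$. Taking the infimum over $f$ proves (\ref{dirichlet}).

Cover $F$ by finitely many closed polydisks of some radius $r$, such that the concentric closed polydisks of radius $R=2r$ lie in $F'$. In each of them we apply Lemma \ref{crofton} and (\ref{dirichlet}). Together with (C1) and (C2), this proves the upper bound in (\ref{main}). The lower bound is Lemma \ref{easy}.

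We turn to (2). Plurisubharmonic functions are subharmonic, so (a) implies (b). Now cover $G$ by countably many polydisks whose doubles are relatively compact in $G$. If (b) holds, then (\ref{dirichlet}) shows that $\Lambda_R(S)=0$ for each doubled polydisk, and this is equivalent to (c). If (c) holds, then Lemma \ref{crofton} shows that $S$ is a countable union of compact sets of Monge--Amp\`ere capacity zero, which gives (a). \hfill$\Box$

\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{thm-2}.} We begin with (2). If $Z$ is pluripolar, there is a plurisubharmonic function $u\not\equiv-\infty$ on $\CC^{k+m}$ with $u=-\infty$ on $Z$. Since $u$ is locally integrable, $u(z,\cdot)\not\equiv-\infty$ for almost every $z$, and for these $z$ the fiber $Z_z$ is pluripolar.

For the converse we use induction on $k$. After a translation and a dilation in $\CC^k$, it suffices to assume $D=\Delta_2^k$ and to prove that the part of $Z$ over $\ol\Delta^k$ is pluripolar.

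The slice $Z_{1,t}$ is pluripolar for almost every $t\in\Delta_2$. For $k=1$ this is the hypothesis. For $k>1$ it follows from Fubini's theorem and the induction hypothesis, since slices inherit $(*)$. We can therefore choose $s\in(1,2)$ such that $Z_{1,t}$ is pluripolar for almost every $t$ on the circle $|t|=s$.

The set
$$
K=Z\cap\{|z_1|=s,\ |z_2|\le1,\dots,|z_k|\le1\}
$$
is compact. By $(*)$, its polynomial hull contains the part of $Z$ over $\ol\Delta^k$. We apply Theorem \ref{thm-3} with $t=z_1/s$, $r=1/s$ and a large ball in $\CC^{k-1+m}$. The right side of (\ref{fubini}) vanishes, so this part of $Z$ is pluripolar. This proves (2).

In the situation of (1), condition $(*)$ holds. To see this, restrict $Z$ over a complex line and apply Lemma \ref{locmax}, taking for $P$ the product of the given disk with a large disk.

Yamaguchi's theorem \cite{Ya} states that, for such a set $Z$, the logarithm of the logarithmic capacity of $Z_z$ is subharmonic or identically $-\infty$ on each disk in $D$ lying in a complex line. This function is also upper semicontinuous, so it is plurisubharmonic or identically $-\infty$ on $D$. By hypothesis it equals $-\infty$ on a non-pluripolar set. Hence every fiber is polar, and (2) applies. \hfill$\Box$

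\begin{remark}\label{lines}
{\rm The main statement of \cite{Sa1} concerns a closed set $S\subset\CC^n$ with pseudoconvex complement and $0\notin S$. It says that $S$ is pluripolar if almost every complex line through $0$ meets $S$ in a polar set. This follows from Theorem \ref{thm-2} (1), even for a non-pluripolar family of lines.

Indeed, on $\{z_n\ne0\}$ use the coordinates $\zeta=(z_1,\dots,z_{n-1})/z_n$ and $w=1/z_n$. Let $Z$ be the union of the image of $S$ with $\{w=0\}$. Its complement is biholomorphic to the pseudoconvex set $\CC^n\setminus(S\cup\{z_n=0\})$, and its fibers are locally bounded because $0\notin S$. Thus $Z$ is pluripolar, and so is $S$.}
\end{remark}

We close with two examples. First let $K=\partial\Delta\times L$, where $L\subset B$ is a closed ball. Then $\widehat K=\ol\Delta\times L$, and B\l ocki's product formula \cite{Bl2} gives
$$
\cp(\ol\Delta_r\times L,\Delta\times B)=\cp(\ol\Delta_r,\Delta)\cp(L,B)=\frac{\cp(L,B)}{\log(1/r)} .
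$$
So equality holds in (\ref{fubini}).

The second example shows that $F'$ cannot be replaced by $F$ in (\ref{main}). Let $G$ be the ball of radius $2$, let $F$ be the closed unit ball, and let $S=G\cap\{{\rm Re}\,z_1\ge1-\varepsilon\}$. The set $S$ is pseudoconcave, since its complement is convex. The intersection $S\cap F$ contains a ball of radius $\varepsilon/2$ and is contained in a ball of radius $\sqrt{2\varepsilon}$. Hence, for small $\varepsilon$,
$$
\cp(S\cap F,G)\ge c\,\bigl(\log(1/\varepsilon)\bigr)^{-n},\qquad\NN(S\cap F)\le C\varepsilon^{n-1}.
$$

\section{Appendix A: Proof of Lemma \ref{variation}}

Let $\chi\in C_c^\infty(\Delta)$, and suppose that $V,W\in\mathcal F$ agree on $\Delta\times\{\rho>-\delta\}$ for some $\delta>0$. We claim that
\begin{equation}\label{relative}
\int_{\Delta\times B}\chi\,\bigl[(dd^cV)^{m+1}-(dd^cW)^{m+1}\bigr]=\int_\Delta(e_W-e_V)\,dd^c\chi .
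\end{equation}
Put $T=\sum_{j=0}^m(dd^cV)^j\wedge(dd^cW)^{m-j}$. The bracket in (\ref{relative}) equals $dd^c(V-W)\wedge T$. Over the support of $\chi$, the function $V-W$ has compact support. Stokes' theorem therefore shows that the left side equals
$$
\int_{\Delta\times B}(V-W)\,dd^c\chi\wedge T .
$$
The form $dd^c\chi$ is a multiple of $i\,dt\wedge d\bar t$, so only derivatives in $w$ contribute to $T$. The integral is thus
$$
\int_\Delta\Bigl(\sum_{j=0}^m\int_B(V-W)\,(dd_w^cV)^j\wedge(dd_w^cW)^{m-j}\Bigr)dd^c\chi .
$$
For smooth functions this step is Fubini's theorem. In general we regularize $V$ and $W$. The regularizations converge locally uniformly, so their Monge--Amp\`ere currents converge weakly, both on $\Delta\times B$ and on each fiber. The Chern--Levine--Nirenberg inequality bounds the inner integrals uniformly, and dominated convergence applies. By (\ref{cocycle}), the inner sum is $e_W(t)-e_V(t)$. This proves (\ref{relative}).

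Now let $A\rho\le V\le0$ and $\chi\ge0$. To prove assertion 1, put
$$
V_\varepsilon=\max(V-\varepsilon,A\rho).
$$
This function belongs to $\mathcal F$, equals $A\rho$ where $A\rho>-\varepsilon$, and satisfies $|V_\varepsilon-V|\le\varepsilon$. Since $A\rho$ does not depend on $t$, we have $(dd^c(A\rho))^{m+1}=0$, and $e_{A\rho}$ is constant. Thus (\ref{relative}) gives
$$
\int\chi\,(dd^cV_\varepsilon)^{m+1}=-\int e_{V_\varepsilon}\,dd^c\chi .
$$
As $\varepsilon\to0$, the right side tends to $-\int e_V\,dd^c\chi$ by (E2). The positive measures $(dd^cV_\varepsilon)^{m+1}$ converge weakly to $(dd^cV)^{m+1}$, so the lower limit of the left side is at least $\int\chi\,(dd^cV)^{m+1}$. This proves assertion 1.

To prove assertion 2, put $W_\varepsilon=\max(V,-\varepsilon)$. This function belongs to $\mathcal F$ and equals $V$ where $A\rho>-\varepsilon$. If $(dd^cV)^{m+1}=0$, then (\ref{relative}) gives
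$$
\int(e_V-e_{W_\varepsilon})\,dd^c\chi=\int\chi\,(dd^cW_\varepsilon)^{m+1}\ge0 .
$$
Since $0\le e_{W_\varepsilon}\le\varepsilon M_A$, letting $\varepsilon\to0$ shows that $e_V$ is subharmonic. By assertion 1 it is also superharmonic, and hence it is harmonic. \hfill$\Box$

\section{Appendix B: Proofs of Lemmas \ref{locmax} and \ref{easy}}

\noindent{\bf Proof of Lemma \ref{locmax}.} Suppose the lemma fails. Then there are a polynomial $p$ and $\varepsilon>0$ such that the strictly plurisubharmonic function $|p|^2+\varepsilon|z|^2$ attains its maximum over $S\cap\ol P$ at a point $a\in S\cap P$. Let $W$ be a neighborhood of $a$ with $W\setminus S$ pseudoconvex.

Taylor's formula gives a holomorphic polynomial $q$ with $q(a)=0$, a constant $c>0$, and a closed ball $W'\subset W\cap P$ centered at $a$, such that
$$
{\rm Re}\,q(z)\le-c|z-a|^2\qquad\mbox{on }S\cap W'.
$$
We may assume that $q$ is not constant. Indeed, if $q\equiv0$, then $S\cap W'=\{a\}$, and we can use $z_1-a_1$ instead.

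Since $q$ is an open map, there are points $a_\nu\to a$ at which $q(a_\nu)$ is real and positive. The hypersurface $\{q=q(a_\nu)\}$ misses $S\cap W'$. It meets $\partial W'$ only in the compact set
$$
\Gamma=\partial W'\cap\{{\rm Re}\,q\ge0\}\subset W\setminus S .
$$
Let $\Phi$ be a continuous plurisubharmonic exhaustion function of $W\setminus S$. Since $n\ge2$, the hypersurface has positive dimension, and the maximum principle on it gives $\Phi(a_\nu)\le\max_\Gamma\Phi$. This is impossible, because $a_\nu\to a\in S$. \hfill$\Box$

\vspace{3mm}
\noindent{\bf Proof of Lemma \ref{easy}.} By (C1) we may enlarge $G$ to a ball $\{|z|<R\}$. By (C3) we may assume that $E$ is a finite union of closed balls. Put $u=u_E$, $\rho=|z|^2-R^2$ and $\beta=dd^c\rho$.

Let $v$ be a smooth plurisubharmonic regularization of $u$ near the compact set $\{u\le-1/4\}$, with $|v-u|<1/8$. The function $h=\max(-v-\frac12,0)$ is supported in $\{u\le-3/8\}$, and we extend it by zero. Since $h\ge3/8$ on $E$, the function $f=(8h/3)^{n+1}$ is admissible in the definition of $\NN(E)$. With constants depending only on $n$, Stokes' theorem gives
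$$
\NN(E)\le c_1\int h^{2n}\,dv\wedge d^cv\wedge\beta^{n-1}=c_2\int h^{2n+1}\,dd^cv\wedge\beta^{n-1}.
$$

For $p\ge3$ we have $dd^c(h^p)\ge-p\,h^{p-1}dd^cv$. Since $-R^2\le\rho\le0$, every smooth closed positive $(n-1,n-1)$-form $T$ defined near the support of $h$ satisfies
$$
\int h^p\,\beta\wedge T=\int\rho\,dd^c(h^p)\wedge T\le pR^2\int h^{p-1}\,dd^cv\wedge T .
$$
Applying this $n-1$ times, we obtain $\NN(E)\le C\int h^{n+2}(dd^cv)^n$ with $C=C(n,R)$. As $v\to u$ uniformly, the last integral tends to
$$
\int\max\bigl(-u-\tfrac12,0\bigr)^{n+2}(dd^cu)^n\le\cp(E,G).
$$
This proves the lemma. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BT1} E. Bedford and B. A. Taylor, {\it The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem{BT2} E. Bedford and B. A. Taylor, {\it A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

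\bibitem{BB} R. Berman and B. Berndtsson, {\it Moser--Trudinger type inequalities for complex Monge--Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale''}, arXiv:1109.1263.

\bibitem{Bl1} Z. B\l ocki, {\it Estimates for the complex Monge--Amp\`ere operator}, Bull. Polish Acad. Sci. Math. 41 (1993), 151--157.

\bibitem{Bl2} Z. B\l ocki, {\it Equilibrium measure of a product subset of $\CC^n$}, Proc. Amer. Math. Soc. 128 (2000), 3595--3599.

\bibitem{Ce} U. Cegrell, {\it The general definition of the complex Monge--Amp\`ere operator}, Ann. Inst. Fourier 54 (2004), 159--179.

\bibitem{CR} D. Cordero-Erausquin and A. Rashkovskii, {\it Plurisubharmonic geodesics and interpolating sets}, arXiv:1807.09521.

\bibitem{Ho} L. H\"ormander, {\it An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Kl} M. Klimek, {\it Pluripotential Theory}, Oxford University Press, 1991.

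\bibitem{Le} N. Levenberg, {\it Polynomial hulls with no analytic structure}, RIMS K\^oky\^uroku 1037 (1998).

\bibitem{LS} N. Levenberg and Z. S\l odkowski, {\it Pseudoconcave pluripolar sets in $\CC^2$}, Math. Ann. 312 (1998), 429--443.

\bibitem{Ra} A. Rashkovskii, {\it Local geodesics for plurisubharmonic functions}, Math. Z. 287 (2017), 73--83.

\bibitem{Sa1} A. Sadullaev, {\it Rational approximation and pluripolar sets}, Math. USSR-Sb. 47 (1984), 91--113.

\bibitem{Sa2} A. Sadullaev, {\it Pluriharmonic continuation in a fixed direction}, Sb. Math. 196 (2005), 765--775.

\bibitem{Sl} Z. S\l odkowski, {\it Analytic set-valued functions and spectra}, Math. Ann. 256 (1981), 363--386.

\bibitem{Wa} J. B. Walsh, {\it Continuity of envelopes of plurisubharmonic functions}, J. Math. Mech. 18 (1968), 143--148.

\bibitem{We} J. Wermer, {\it Maximum modulus algebras and singularity sets}, Proc. Roy. Soc. Edinburgh Sect. A 86 (1980), 327--331.

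\bibitem{Ya} H. Yamaguchi, {\it Sur une uniformit\'e des surfaces constantes d'une fonction enti\`ere de deux variables complexes}, J. Math. Kyoto Univ. 13 (1973), 417--433.

\end{thebibliography}

\end{document}
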